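\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Zb}{\overline{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{problem}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Which positroid varieties are lci?]{Which positroid varieties are local complete intersections?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a positroid variety is a local complete intersection (lci)
exactly when its positroid avoids two five-element minors, or
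equivalently is a direct sum of sparse paving matroids. For every
positroid variety, we find a minimal set of equations at each torus
fixed point and decide whether that point is lci. The two excluded
minors obstruct the lci property for any irreducible torus invariant
subvariety of a Grassmannian. As applications, we enumerate the lci
positroid varieties and give irredundant generators for the torus
invariant prime ideals of generic quantum matrices.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we determine which positroid varieties are local complete
intersections, both globally and at each torus fixed point.

A point of the Grassmannian $\Gr(k,n)$ is the row space of a complex
$k\times n$ matrix of rank $k$. Its {\bf Pl\"ucker coordinates} $p_I$ are
the maximal minors of this matrix, and the sets $I$ with $p_I\neq0$ are
the bases of a matroid. A {\bf positroid} is a matroid $M$ that arises
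from a real matrix whose maximal minors are all
nonnegative~\cite{Pos}. The {\bf positroid variety} $\Pi_M$ of Knutson,
Lam, and Speyer~\cite{KLS} is cut out by the coordinates $p_I$ for which
$I$ is not a basis of $M$. The Schubert and Richardson varieties of the
Grassmannian are positroid varieties, and matrix Schubert varieties occur
as open subsets of positroid varieties.

All positroid varieties are normal and Cohen--Macaulay~\cite{KLS}.
Billey and Weaver~\cite{BW} gave several characterizations of the smooth
ones. One of them is that $M$ is a direct sum of uniform matroids.
Fluegemann~\cite{Flu} then gave a test for smoothness at a given torus
fixed point. The property of being a {\bf local complete intersection}
({\bf lci}) lies between smoothness and the Cohen--Macaulay property.
For Schubert varieties in the complete flag variety, \'Ulfarsson and
Woo~\cite{UW} characterized it by six forbidden permutation patterns,
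and Hsiao~\cite{Hsiao} characterized it for matrix Schubert varieties.
These results do not cover positroid varieties, whose local structure is
that of Schubert varieties in the \emph{affine} flag
variety~\cite{Sni}. As far as we know, the question has remained open
for them.

To state the answer, let $T_{2,5}$ be the rank $2$ matroid on five
elements whose parallel classes have sizes $3$, $1$, and $1$, and let
$T_{3,5}$ be its dual. A matroid of rank $k$ is {\bf sparse paving} if no
two dependent $k$-element sets differ by the exchange of a single
element.

\begin{theorem}
\label{thm:main}
For a positroid $M$, the following are equivalent:
\begin{enumerate}
\item The variety $\Pi_M$ is lci.
\item No minor of $M$ is isomorphic to $T_{2,5}$ or $T_{3,5}$.
\item Every connected component of $M$ is sparse paving.
\item The variety $\Pi_M$ is a product of complete intersections of
Pl\"ucker coordinate hyperplanes in Grassmannians.
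\end{enumerate}
\end{theorem}

A positroid variety that fails these conditions can still be lci at many
singular points, and our second theorem addresses this. Each basis $B$ of
$M$ gives a torus fixed point $e_B\in\Pi_M$. The chart $p_B\neq0$ is a
space of matrices $Z$ with origin $e_B$, and the Pl\"ucker coordinates
restrict to the minors of $Z$ of all sizes. Write $Z[R,C]$ for the
submatrix with rows $R$ and columns $C$, and say that a minor of $Z$
{\bf vanishes} if it is identically zero on $\Pi_M$. This can be read off
from the list of bases of $M$.

We call the minor $\det Z[R,C]$ {\bf critical} if it vanishes but none of
its cofactors does. (The cofactor of a $1\times1$ matrix is $1$.) A
critical minor is {\bf isolated} if the following condition and its
transpose both hold: whenever $c\notin C$ is a column such that all
maximal minors of $Z[R,C\cup c]$ vanish, all entries of $Z[R,c]$ vanish.

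\begin{theorem}
\label{thm:local}
Let $B$ be a basis of a positroid $M$.
\begin{enumerate}
\item The critical minors minimally generate the ideal of $\Pi_M$ in the
chart $p_B\neq0$.
\item The variety $\Pi_M$ is lci at $e_B$ if and only if every critical
minor is isolated.
\end{enumerate}
\end{theorem}

For matrix Schubert varieties, Fulton~\cite{Ful} found the irredundant
rank conditions, and Gao and Yong~\cite{GY} extracted minimal generators
from the resulting minors. Mohammadi and Zaffalon~\cite{MZ} studied
essential rank conditions for positroids. Theorem~\ref{thm:local} solves,
for all positroid varieties, the two problems solved for matrix Schubert
varieties in~\cite{GY} and~\cite{Hsiao}.

As in~\cite{GY,UW}, redundant minors are removed by Laplace expansion. To
see that no critical minor can be removed, we interpret it as a
circuit-hyperplane of a smaller positroid and relax it. When the critical
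minors are isolated, we draw their leading terms as families of chords of
a circle and show that no chord is used twice. In the other direction, a
critical minor that is not isolated gives a syzygy that a regular
sequence cannot have. The remaining ingredient of
Theorem~\ref{thm:main} is an excluded minor theorem valid for all
matroids.

Section 2 fixes notation and states the results we quote. Section 3
studies critical minors and proves Theorem~\ref{thm:local}(1). We show in
Section 4 that our conditions imply the lci property, and in Section 5
that they are necessary. Section 6 contains applications, and Section 7
lists some problems that we leave open.

\section{Definitions}

We work over $\CC$. Throughout, $E=\{1,\ldots,n\}$ carries its cyclic
order, $\#A$ is the size of a set $A$, and we omit the braces around
one-element sets.

\subsection{Local complete intersections}
\label{ss:lci}

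A variety is {\bf lci} at a point if its local ring there is a regular
local ring modulo a regular sequence. We use the following standard facts
about a homogeneous ideal $J$ in a polynomial ring $S$; see~\cite{BH}.
The ring $S/J$ is lci at the origin if and only if some, or equivalently
every, minimal set of homogeneous generators of $J$ is a regular
sequence. In that case $S/J$ is lci everywhere, and these generators form
a basis of $J/J^2$ as a free $S/J$-module. We also use that homogeneous
polynomials whose leading monomials are nonconstant and pairwise coprime
form a regular sequence~\cite[Chap.~15]{Eis}.

\subsection{Matroids}

Our reference for matroids is~\cite{Oxley}. Let $M$ be a matroid of rank
$k$ on $E$, with rank function $\rk$ and closure operator $\cl$. We write
$M|F$, $M/F$, and $M^*$ for restriction, contraction, and duality. A
{\bf nonbasis} is a dependent $k$-element set. Two $k$-element sets are
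{\bf neighbors} if they share exactly $k-1$ elements, and a $k$-element
set $I$ {\bf violates} $F\subseteq E$ if $\#(I\cap F)>\rk F$.

A nonbasis $H$ all of whose neighbors are bases is the same thing as a
{\bf circuit-hyperplane}. Thus $M$ is sparse paving if and only if every
nonbasis is a circuit-hyperplane. Adding a circuit-hyperplane $H$ to the
list of bases gives a new matroid, called its {\bf relaxation}. This
changes the rank of no set other than $H$.

The description of the facets of the base polytope (see~\cite[Section
2]{FS}) gives the following.

\begin{proposition}
\label{prop:facets}
If $M$ is connected, then every nonbasis violates a set $F$ for which
$M|F$ and $M/F$ are both connected.
\end{proposition}

\subsection{Positroids and positroid varieties}

We define $\Pi_M\subseteq\Gr(k,n)$ as the subscheme given by the
equations $p_I=0$ for all nonbases $I$ of $M$. We need four known
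results. The first is due to Oh~\cite{Oh}, the next two can be found
in~\cite{ARW}, and the last is due to Knutson, Lam, and
Speyer~\cite[Section 5]{KLS}.

\begin{theorem}
\label{thm:known}
\leavevmode
\begin{enumerate}
\item A matroid on $E$ is a positroid if and only if every nonbasis
violates some cyclic interval.
\item Minors and duals of positroids are positroids for the induced
cyclic order.
\item A matroid on $E$ is a positroid if and only if its connected
components are positroids whose ground sets form a noncrossing partition.
\item If $M$ is a positroid, then $\Pi_M$ is reduced and irreducible.
\end{enumerate}
\end{theorem}

A matrix representing $M$ gives a point of $\Pi_M$. Hence $p_I$ is
identically zero on $\Pi_M$ if and only if $I$ is a nonbasis.

\subsection{Local neighborhoods and explicit equations}

Fix a basis $B$ of the positroid $M$. A point with $p_B\neq0$ is the row
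space of a unique matrix having the identity in the columns $B$. We index
its rows by $B$ and write
\[
Z=(z_{r,c})_{r\in B,\ c\in E\setminus B}
\]
for the remaining columns. Let $S=\CC[z_{r,c}]$, and let $e_B$ be the
point $Z=0$. For $R\subseteq B$ and $C\subseteq E\setminus B$ of the same
size, put
\[
\Delta_{R,C}=\det Z[R,C]=\pm p_{(B\setminus R)\cup C}/p_B.
\]
The ideal $J\subseteq S$ of $\Pi_M$ is generated by the vanishing minors
$\Delta_{R,C}$. It is homogeneous, and it is prime by
Theorem~\ref{thm:known}(4).

Let $\Zb$ be the image of $Z$ over the fraction field of $S/J$. The
matrix $[\,\mathrm{Id}\mid\Zb\,]$ represents $M$ over this field. For
$F\subseteq E$, we set $\Zb_F=\Zb[B\setminus F,F\setminus B]$, so that
\begin{equation}
\label{eq:rank}
\rk F=\#(B\cap F)+\rank\Zb_F.
\end{equation}
For any $R\subseteq B$ and $C\subseteq E\setminus B$, the matrix
$[\,\mathrm{Id}\mid\Zb[R,C]\,]$ represents the matroid
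\[
M_{R,C}=\bigl(M|(B\cup C)\bigr)/(B\setminus R)
\]
on $R\cup C$. Every minor of $M$, with any chosen basis $R$, has this
form for some basis $B$ of $M$.

\begin{example}
\label{ex:running}
Let $M$ be the rank $3$ positroid on six elements defined by
$\rk\{1,2\}=1$ and $\rk\{1,2,3,4\}=2$. The variety $\Pi_M$ has
codimension $3$. For $B=\{4,5,6\}$, these conditions say that the first
two columns and the last two rows of
\[
Z=\begin{pmatrix}
z_{4,1}&z_{4,2}&z_{4,3}\\
z_{5,1}&z_{5,2}&z_{5,3}\\
z_{6,1}&z_{6,2}&z_{6,3}
\end{pmatrix}
\]
each have rank at most $1$. The critical minors are
\[
\Delta_{45,12},\quad\Delta_{46,12},\quad\Delta_{56,12},\quad
\Delta_{56,13},\quad\Delta_{56,23}.
\]
The determinant of $Z$ vanishes but is not critical. Column $3$ shows
that $\Delta_{56,12}$ is not isolated.\qed
\end{example}

\section{Critical minors of positroids}

In this section, $M$ is an arbitrary positroid with a fixed basis $B$.

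\subsection{Minimal generators}

\begin{lemma}
\label{lem:relax}
The relaxation of a circuit-hyperplane $H$ in a positroid is a positroid.
\end{lemma}

\begin{proof}
Let $I\neq H$ be a nonbasis. It violates a cyclic interval $F$. The only
set violating $H$ is $H$ itself, so $F\neq H$, and $I$ still violates $F$
after the relaxation. Now apply Theorem~\ref{thm:known}(1).
\end{proof}

\begin{lemma}
\label{lem:laplace}
If $\Delta_{R,C}$ vanishes but is not critical, then all its cofactors
along some row or some column vanish. Consequently $\Delta_{R,C}$ lies in
the ideal generated by the critical minors of smaller size.
\end{lemma}

\begin{proof}
The matrix $\Zb[R,C]$ is singular, so its adjugate has rank at most $1$.
By assumption the adjugate has a zero entry, so it has a zero row or a
zero column. The second statement follows by Laplace expansion and
induction on the size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(1)]
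By Lemma~\ref{lem:laplace}, the critical minors generate $J$. Let
$\Delta_{R,C}$ be one of them. We produce a point at which it is nonzero
while all other vanishing minors are zero.

The neighbors of $C$ in $R\cup C$ correspond to the cofactors of
$\Zb[R,C]$, so $C$ is a circuit-hyperplane of the positroid $M_{R,C}$. By
Lemma~\ref{lem:relax}, its relaxation is a positroid. The relaxation has
$R$ as a basis, so it is represented by a complex matrix
$[\,\mathrm{Id}\mid Y\,]$ with $Y$ indexed by $R\times C$. Then $\det
Y\neq0$, while a smaller minor of $Y$ is zero exactly when the same minor
of $\Zb$ is zero. Set $Z[R,C]=Y$ and set all other entries of $Z$ to
zero. Every minor using a row outside $R$ or a column outside $C$ is then
zero, so this point has the required property.
\end{proof}

\subsection{Critical minors and cyclic intervals}

Next we locate the rows and columns of a critical minor on the circle.

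\begin{lemma}
\label{lem:subrank}
Let $\Delta_{R,C}$ be critical of size $d$. Let $R_1\subseteq R$ and
$C_1\subseteq C$, and put $e=\#R_1+\#C_1-d$.
\begin{enumerate}
\item If both inclusions are proper, then $\rank\Zb[R_1,C_1]\geq e+1$.
\item If at least one is proper, then $\rank\Zb[R_1,C_1]\geq e$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, $\Zb[R_1,C_1]$ is a submatrix of an invertible
$(d-1)\times(d-1)$ matrix, and each deleted row or column lowers the rank
by at most one. If only one inclusion is proper, remove an element from
the other set and apply the first case.
\end{proof}

\begin{lemma}
\label{lem:frame}
Let $\Delta_{R,C}$ be critical of size $d$. There is a cyclic interval
$F$ with
\[
C\subseteq F,\qquad R\cap F=\emptyset,\qquad\rank\Zb_F=d-1.
\]
If $\Delta_{R,C}$ is isolated, then all entries of $\Zb_F$ outside
$R\times C$ are zero.
\end{lemma}

\begin{proof}
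Choose a cyclic interval $F$ violated by $(B\setminus R)\cup C$. By
\eqref{eq:rank}, this means that
\[
\#(R\setminus F)+\#(C\cap F)-d>\rank\Zb_F.
\]
Since $\Zb[R\setminus F,C\cap F]$ is a submatrix of $\Zb_F$,
Lemma~\ref{lem:subrank}(2) forces $R\setminus F=R$ and $C\cap F=C$. The
inequality becomes $\rank\Zb_F<d$, and $\Zb[R,C]$ already has rank $d-1$.

Suppose the minor is isolated, and let $c\notin C$ be a column of
$\Zb_F$. The matrix $\Zb[R,C\cup c]$ has rank $d-1$, so $\Zb[R,c]=0$. The
rows $R$ span the row space of $\Zb_F$, so the whole column $c$ of
$\Zb_F$ is zero. The transposed argument handles rows outside $R$.
\end{proof}

We call such an interval $F$ a {\bf frame} of the critical minor. Because
a frame separates $C$ from $R$, the elements of $C\cup R$ appear around
the circle in the order
\[
c_1,c_2,\ldots,c_d,r_d,\ldots,r_2,r_1,
\]
with $c_i\in C$ and $r_i\in R$. The pairs $(r_i,c_i)$ are the
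{\bf chords} of the minor. They form the only noncrossing matching of $R$
with $C$.

We will use one observation several times. If a cyclic interval $G$
contains $c$ but not $r$, then $G$ meets each of the two arcs running
from $c$ to $r$ in an initial segment.

\begin{lemma}
\label{lem:count}
Let $(r_i,c_i)$ be a chord of a critical minor $\Delta_{R,C}$ of size
$d$, and let $G$ be a cyclic interval with $c_i\in G$ and $r_i\notin G$.
Then
\[
\#(R\setminus G)+\#(C\cap G)-d=\#\{j\mid c_j\in G,\ r_j\notin G\}.
\]
\end{lemma}

\begin{proof}
For $j\neq i$, the elements $c_j$ and $r_j$ lie on the same arc from
$c_i$ to $r_i$, and $c_j$ comes first. Hence $r_j\in G$ implies $c_j\in
G$. So every $j$ satisfies at least one of the conditions $c_j\in G$ and
$r_j\notin G$, and the formula follows by inclusion--exclusion.
\end{proof}

\begin{lemma}
\label{lem:nonzero}
If $(r,c)$ is a chord of a critical minor $\Delta_{R,C}$ of size
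$d\geq2$, then $z_{r,c}\notin J$.
\end{lemma}

\begin{proof}
Otherwise $z_{r,c}$ is a critical minor of size $1$, and it has a frame
$G$ with $\Zb_G=0$. In particular $\Zb[R\setminus G,C\cap G]=0$. This
submatrix is not all of $\Zb[R,C]$, which has rank $d-1\geq1$. Its rank
is therefore at least $1$ by Lemmas~\ref{lem:subrank}(2)
and~\ref{lem:count}, a contradiction.
\end{proof}

\section{Sufficiency}

We treat a single torus fixed point first and then turn to the global
statement.

\subsection{The local case}

\begin{proposition}
\label{prop:chords}
Two distinct isolated critical minors have no chord in common.
\end{proposition}

\begin{proof}
Suppose the isolated critical minors $\Delta_{R,C}$ and $\Delta_{R',C'}$,
of sizes $d$ and $d'$, share the chord $(r,c)$. We show that they are
equal. If one has size $1$, then so does the other by
Lemma~\ref{lem:nonzero}, and we are done. Assume $d,d'\geq2$.

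Choose frames $F$ and $F'$, and let
\[
Y=\Zb[\,B\setminus(F\cup F'),\ (F\cap F')\setminus B\,]
\]
be the overlap of $\Zb_F$ and $\Zb_{F'}$. Let $R_0$ and $C_0$ index the
nonzero rows and columns of $Y$. By Lemma~\ref{lem:frame},
\[
R_0\subseteq R\cap R'\quad\text{and}\quad C_0\subseteq C\cap C'.
\]
Let $D$ be the set of chords of $\Delta_{R,C}$ that are positions in $Y$,
and define $D'$ likewise for $\Delta_{R',C'}$. By
Lemma~\ref{lem:nonzero}, both $D$ and $D'$ are partial matchings between
$R_0$ and $C_0$. Both contain $(r,c)$.

We claim that they are perfect matchings. Let $A$ be one of the two open
arcs from $c$ to $r$. A chord of either minor with one end in $A$ has
both ends in $A$. The sets $F\cap A$ and $F'\cap A$ are initial segments
of $A$, so one contains the other. The claim is symmetric in the two
minors, so for this arc we may assume $F\cap A\subseteq F'\cap A$.

If $r_j\in R_0\cap A$, then its partner $c_j$ in $\Delta_{R,C}$ lies in
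$F\cap A$ and hence in $F'$. Thus $(r_j,c_j)\in D$, and $D$ matches
$R_0\cap A$ injectively into $C_0\cap A$. If $c'_j\in C_0\cap A$, then
its partner $r'_j$ in $\Delta_{R',C'}$ lies in $A\setminus F'$ and hence
outside $F$. Thus $D'$ matches $C_0\cap A$ injectively into $R_0\cap A$.
Both injections are therefore bijections. This holds on each arc, which
proves the claim.

Put $e=\#R_0=\#C_0=\#D\geq1$, and let $R_1=R\setminus F'$ and $C_1=C\cap
F'$. Lemma~\ref{lem:count} gives $\#R_1+\#C_1-d=e$. On the other hand,
$\Zb[R_1,C_1]$ is a submatrix of $Y$, so its rank is at most $e$. By
Lemma~\ref{lem:subrank}(1), either $C_1=C$ or $R_1=R$.

Suppose $C_1=C$. Then $\#R_1=e$, and $\Zb[R_1,C\setminus C_0]$ is a zero
matrix of size $e\times(d-e)$. If $e<d$, this contradicts
Lemma~\ref{lem:subrank}(1), which says that its rank is at least $1$.
Hence $e=d$. If instead $R_1=R$, the zero matrix $\Zb[R\setminus
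R_0,C_1]$ gives $e=d$ in the same way. Therefore $(R,C)=(R_0,C_0)$, and
by symmetry $(R',C')=(R_0,C_0)$ as well.
\end{proof}

\begin{theorem}
\label{thm:localsuff}
If every critical minor is isolated, then the critical minors form a
regular sequence, and $\Pi_M$ is lci at $e_B$.
\end{theorem}

\begin{proof}
Place the elements of $E$ in order on a Euclidean circle. Give $z_{r,c}$
the length of the segment joining $r$ and $c$, and let the length of a
monomial be the sum of the lengths of its factors. Choose a term order
that compares degrees first and, among monomials of equal degree, ranks
shorter ones higher.

The terms of a critical minor $\Delta_{R,C}$ correspond to the matchings
of $R$ with $C$. If two segments of a matching cross, then exchanging
their ends in $C$ strictly shortens the matching, by the triangle
inequality. Hence the leading monomial of $\Delta_{R,C}$ is $\prod_i
z_{r_i,c_i}$, the product over its chords. By
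Proposition~\ref{prop:chords}, these monomials are pairwise coprime. The
critical minors thus form a regular sequence, and they generate $J$ by
Theorem~\ref{thm:local}(1).
\end{proof}

The chords play the role that antidiagonals play for matrix Schubert
varieties in~\cite{KM}; compare also the degenerations in~\cite{Sni}.

\begin{example}
Take $M$ as in Example~\ref{ex:running}, but with $B=\{1,5,6\}$. The
critical minors are now $z_{5,2}$, $z_{6,2}$, and $\Delta_{56,34}$, and
all three are isolated. The last has frame $\{1,2,3,4\}$ and leading
monomial $z_{6,3}z_{5,4}$. So $e_B$ is a singular lci point of
$\Pi_M$.\qed
\end{example}

\subsection{The global case}

\begin{theorem}
\label{thm:globalsuff}
If every connected component of the positroid $M$ is sparse paving, then
$\Pi_M$ is a product of complete intersections of Pl\"ucker coordinate
hyperplanes in Grassmannians. In particular, it is lci.
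\end{theorem}

\begin{proof}
Let $M_1,\ldots,M_t$ be the components, where $M_i$ has ground set $E_i$
and rank $k_i$. At a point of $\Pi_M$, every nonzero coordinate $p_I$ has
$\#(I\cap E_i)=k_i$ for all $i$. The point is therefore a direct sum of
subspaces of the spaces $\CC^{E_i}$, and $p_I=\pm\prod_ip_{I\cap E_i}$
for such $I$. It follows that the direct sum embedding maps
$\prod_i\Pi_{M_i}$ onto $\Pi_M$. Both are reduced, so they are
isomorphic.

We may now assume that $M$ is sparse paving, with nonbases
$H_1,\ldots,H_s$. Relaxing these one at a time and using
Lemma~\ref{lem:relax}, we obtain for each $j$ a positroid $N_j$ whose
nonbases are exactly $H_1,\ldots,H_j$. Then $\Pi_{N_0}$ is the
Grassmannian, and $\Pi_{N_j}$ is cut out of the integral scheme
$\Pi_{N_{j-1}}$ by the nonzero section $p_{H_j}$. Hence
$\Pi_M=\Pi_{N_s}$ is a complete intersection of $s$ coordinate
hyperplanes.
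\end{proof}

\section{Necessity}

We begin with the converse of Theorem~\ref{thm:localsuff}, which
completes the proof of Theorem~\ref{thm:local}.

\begin{theorem}
If $\Pi_M$ is lci at $e_B$, then every critical minor is isolated.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:local}(1) and Section~\ref{ss:lci}, the critical
minors form a basis of the free $S/J$-module $J/J^2$. Let $\Delta_{R,C}$
be critical of size $d$, and let $c\notin C$ be a column such that all
maximal minors of $Z[R,C\cup c]$ vanish. Fix $r\in R$. Appending a second
copy of row $r$ to this matrix and expanding the determinant along it
gives
\[
\sum_{c'\in C\cup c}\pm z_{r,c'}\,\Delta_{R,(C\cup c)\setminus c'}=0.
\]
Each minor with $c'\neq c$ is either a critical minor different from
$\Delta_{R,C}$ or, by Lemma~\ref{lem:laplace}, a combination of critical
minors of size less than $d$. When the relation is written in our basis
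of $J/J^2$, the coefficient of $\Delta_{R,C}$ is therefore $\pm z_{r,c}$.
Hence $z_{r,c}\in J$ for every $r\in R$. The argument for rows is the
transpose of this one.
\end{proof}

The global obstruction has nothing to do with positivity. For an
irreducible closed subvariety $X\subseteq\Gr(k,n)$, let $M(X)$ be the
matroid whose bases are the sets $I$ with $p_I$ not identically zero on
$X$. Thus $M(\Pi_M)=M$. The torus $(\CC^*)^n$ acts on $\Gr(k,n)$ by
scaling columns.

\begin{proposition}
\label{prop:invariant}
If $X\subseteq\Gr(k,n)$ is an irreducible torus invariant lci subvariety,
then $M(X)$ has no minor isomorphic to $T_{2,5}$ or $T_{3,5}$.
\end{proposition}

\begin{proof}
For a basis $B$ of $M(X)$, let $J\subseteq S$ be the prime ideal of $X$,
and define $\Zb$ as before. Suppose $M(X)$ has a minor $T_{2,5}$, and
take the two elements outside its large parallel class as its basis $R$.
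For a suitable $B$, we obtain a $2\times3$ submatrix $\Zb[R,C]$ that has
rank $1$ and no zero entry. A minor $T_{3,5}$ gives a $3\times2$
submatrix with the same properties.

Since $X$ is torus invariant, $J$ is homogeneous for the
$\mathbb{N}^E$-grading in which $z_{r,c}$ has degree
$\epsilon_r+\epsilon_c$. Choose minimal generators of $J$ that are
homogeneous for this grading. They form a regular sequence. Let $S_0$ be
the polynomial ring in the entries of $Z[R,C]$. It is the sum of the
graded pieces of $S$ whose degrees are supported on $R\cup C$. Hence
$J_0=J\cap S_0$ is generated by those chosen generators that lie in
$S_0$, and so $J_0$ is a complete intersection.

The ideal $J_0$ is prime and torus invariant. It contains the three
$2\times2$ minors of $Z[R,C]$ and no variable. The rank $1$ matrices
without zero entries form a single torus orbit, which is dense among the
matrices of rank at most $1$. Therefore $J_0$ is the ideal of $2\times2$
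minors. This ideal has height $2$ and needs three generators, a
contradiction.
\end{proof}

It remains to identify the matroids without these two minors. We do not
know a reference for this, so we give a proof. Recall that any two
elements of a connected matroid lie in a common circuit, and that if $Q$
is a circuit of $L/x$, then $Q$ or $Q\cup x$ is a circuit of $L$.

\begin{lemma}
\label{lem:circuit}
Let $L$ be a connected matroid with an element $x$ such that $L/x$ is
connected of rank at least $2$. Then $x$ lies in a circuit of $L$ with at
least four elements.
\end{lemma}

\begin{proof}
Suppose not. The matroid $L/x$ has no loops, and it has a circuit $Q$
through two nonparallel elements, so $\#Q\geq3$. By our assumption, $Q$
is also a circuit of $L$. Its rank is the same in $L$ and in $L/x$, so
$x\notin\cl_L(Q)$.

Pick $y\in Q$. A circuit of $L$ through $x$ and $y$ has at least three
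elements, since $y$ is not a loop of $L/x$. It must then be of the form
$\{x,y,y'\}$, and $y'\notin\cl_L(Q)$ because $x\notin\cl_L(Q)$. Thus
$Q'=(Q\setminus y)\cup y'$ is independent in $L$. But $y$ and $y'$ are
parallel in $L/x$, so $Q'$ is a circuit of $L/x$. Hence $Q'\cup x$ is a
circuit of $L$ with at least four elements, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:excluded}
A connected matroid $M$ that is not sparse paving has a minor isomorphic
to $T_{2,5}$ or $T_{3,5}$.
\end{proposition}

\begin{proof}
Let $I$ be a nonbasis that is not a circuit-hyperplane. By
Proposition~\ref{prop:facets}, it violates a set $F$ with $M|F$ and $M/F$
connected. The numbers $\#F-\rk F$ and $k-\rk F$ are both positive. If
both were $1$, then $I=F$, and connectedness of $M|F$ and $M/F$ would
make $F$ a circuit and a hyperplane. So one of them is at least $2$.
Replacing $(M,F)$ by $(M^*,E\setminus F)$ exchanges the two numbers. We
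may therefore assume $\#F-\rk F\geq2$, and we will find a minor
$T_{2,5}$.

As $M$ is connected, $M/F\neq M|(E\setminus F)$. Hence some circuit $D$
of $M/F$ is independent in $M$. Since $M/F$ has no loops, we can choose
distinct elements $x,x'\in D$. Put
\[
N'=\bigl(M|(F\cup D)\bigr)/(D\setminus\{x,x'\})
\quad\text{and}\quad N=N'/x'.
\]
Then $N'|F=N|F=M|F$, the set $F$ is a hyperplane of $N'$, and $F$ spans
$N$. The element $x$ is not a loop of $N$, because $D$ is independent in
$M$. It follows that $N$ is connected.

The matroid $N^*/x=(M|F)^*$ is connected of rank $\#F-\rk F\geq2$. By
Lemma~\ref{lem:circuit}, $N$ has a cocircuit $K\cup x$ with $K\subseteq
F$ and $\#K\geq3$. Its complement $H=F\setminus K$ is a hyperplane of
$N$.

Consider the rank $2$ matroid $N'/H$ on $K\cup\{x,x'\}$. Its restriction
to $K$ has rank $1$ and no loops. Neither $x$ nor $x'$ lies in the
closure of $K$, since $F$ is a hyperplane of $N'$. Finally $\{x,x'\}$ is
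a basis, since $x\notin\cl_N(H)$. Deleting all but three elements of $K$
leaves $T_{2,5}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:invariant} shows that (1) implies (2).
Proposition~\ref{prop:excluded}, applied to each component, shows that
(2) implies (3). Theorem~\ref{thm:globalsuff} shows that (3) implies (4).
Finally, a product of complete intersections in smooth varieties is lci.
\end{proof}

\section{Remarks and applications}

\subsection{Smooth points and multiplicities}

A homogeneous ideal defines a variety that is smooth at the origin
exactly when it is generated by linear forms. The multiplicity of a
homogeneous complete intersection is the product of the degrees of its
equations. Theorem~\ref{thm:local} therefore gives the following, whose
first part is an alternative to the test in~\cite{Flu}.

\begin{corollary}
The variety $\Pi_M$ is smooth at $e_B$ if and only if every critical
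minor has size $1$. If $\Pi_M$ is lci at $e_B$, its multiplicity there is
the product of the sizes of the critical minors.
\end{corollary}

\subsection{Lci Richardson varieties}

Identify the $k$-element subsets of $E$ with the partitions inside a
$k\times(n-k)$ rectangle. The Richardson variety of a skew shape
$\lambda/\mu$ is $\Pi_M$, where the bases of $M$ are the partitions
between $\mu$ and $\lambda$. Apart from loops and coloops, the components
of this lattice path matroid correspond to the edge-connected components
of $\lambda/\mu$~\cite{BdM}.

\begin{corollary}
The Richardson variety of $\lambda/\mu$ is lci if and only if each
edge-connected component of $\lambda/\mu$ fills its bounding rectangle,
except possibly for the northwest corner box and the southeast corner
box.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}, we may take $\lambda/\mu$ to be connected and
work in its bounding rectangle. If $\mu$ has at least two boxes, then the
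empty partition and the one-box partition are neighboring nonbases. The
same argument applies to the complement of $\lambda$. In all other cases,
the only possible nonbases are the empty partition and the full
rectangle. These are neighbors only if the rectangle is a single row or
column, and then neither is a nonbasis.
\end{proof}

\subsection{Enumeration}

Machacek and Nasr~\cite{MN} classified and counted the sparse paving
positroids. We recall the answer in the form we need. A
circuit-hyperplane violates no set other than itself, since otherwise one
of its neighbors would violate that set too. By
Theorem~\ref{thm:known}(1), a sparse paving matroid is thus a positroid
exactly when its nonbases are cyclic intervals. For $2\leq k\leq n-2$,
two cyclic intervals of size $k$ are neighbors exactly when their
starting points are adjacent. The sparse paving positroids of rank $k$
then correspond to the independent sets of an $n$-cycle, which are
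counted by the Lucas number $L_n$ (with $L_4=7$ and $L_5=11$).

Such a matroid has no loops or coloops, so each component contains a
circuit and has rank at least $k-1$. If it is disconnected, this forces
$k=2$, and dually $n-k=2$. Exactly two disconnected cases occur. In ranks
$1$ and $n-1$, the only connected matroids are uniform. The number
$\gamma_n$ of connected sparse paving positroids on $E$ is therefore
given by
\[
\gamma_1=2,\quad\gamma_2=1,\quad\gamma_3=2,\quad\gamma_4=7,\quad
\gamma_n=2+(n-3)L_n\ \text{ for }n\geq5.
\]

\begin{corollary}
Let $a_n$ be the number of lci positroid varieties in the Grassmannians
$\Gr(k,n)$ with $0\leq k\leq n$. The series $A(x)=\sum_{n\geq0}a_nx^n$ is
algebraic and satisfies $A(x)=\Gamma(xA(x))$, where
\[
\Gamma(x)=1+2x+x^2-2x^4+\frac{2x^3}{1-x}
+\frac{x^4(7+8x+3x^2)}{(1-x-x^2)^2}.
\]
The values of $a_1,\ldots,a_6$ are $2,5,16,65,316,1687$.
\end{corollary}

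\begin{proof}
We have $\Gamma(x)=1+\sum_{n\geq1}\gamma_nx^n$. By
Theorems~\ref{thm:main} and~\ref{thm:known}(3), the number $a_n$ counts
the noncrossing partitions of $E$ with a connected sparse paving
positroid on each block. If the block containing $1$ has $j$ elements,
then each of the $j$ gaps it leaves carries an independent structure of
the same kind. This gives the functional equation.
\end{proof}

\subsection{Quantum matrices}

Let $q\in\CC$ be transcendental, and let $\mathcal{O}_q(M_{k,m})$ be the
algebra of $k\times m$ quantum matrices. A torus acts on it by scaling
rows and columns. Launois~\cite{Lau} proved that each invariant prime
ideal is generated by the quantum minors it contains; see
also~\cite{Cas}. Goodearl, Launois, and Lenagan~\cite{GLL} proved that
the sets of minors arising in this way are exactly the sets of zero
minors of totally nonnegative matrices. After reversing the order of the
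rows, these are the sets of vanishing minors of the positroids on $k+m$
elements with basis $B=\{1,\ldots,k\}$.

\begin{corollary}
Let $P$ be a torus invariant prime ideal of $\mathcal{O}_q(M_{k,m})$. The
quantum minors that lie in $P$ but have no cofactor in $P$ generate $P$
as a two-sided ideal, and none of them can be omitted.
\end{corollary}

\begin{proof}
The first statement of Lemma~\ref{lem:laplace} concerns only which minors
vanish. Generation thus follows from the quantum Laplace expansions. Now
let $(R,C)$ index one of the stated generators. Sending the variables
outside $R\times C$ to zero defines a homomorphism onto the quantum
matrix algebra on $R\times C$. The relaxation used in the proof of
Theorem~\ref{thm:local}(1) corresponds to an invariant prime of that
algebra. This prime contains the images of all the other generators but
does not contain the quantum determinant.
\end{proof}

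\section{Questions}

Theorem~\ref{thm:local} concerns torus fixed points. These decide whether
$\Pi_M$ is lci, but they do not determine the lci locus, because an open
positroid stratum of positive dimension contains no fixed point.

\begin{problem}
For which pairs $\Pi_N\subseteq\Pi_M$ is $\Pi_M$ lci at the generic point
of $\Pi_N$?
\end{problem}

Our proof shows that no critical minor lies even in the radical of the
ideal generated by the others. It may still be possible to use fewer
equations that are not minors.

\begin{problem}
Which positroid varieties are locally set-theoretic complete
intersections? In particular, can the first chart in
Example~\ref{ex:running} be cut out set-theoretically by three
polynomials?
\end{problem}

Positroid varieties are the projections to the Grassmannian of Richardson
varieties in the complete flag variety~\cite{KLS}. Our arguments rely on
their being defined by Pl\"ucker coordinates, which fails for such
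projections in general.

\begin{problem}
Which projected Richardson varieties in the other cominuscule flag
varieties are lci?
\end{problem}

\end{document}
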